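# The principle ♣_AD from an arbitrary Souslin tree, and without one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rinot and Shalev derived the guessing principle $\clubsuit_{AD}$ from complete Souslin trees and from regressive Souslin trees. We show that every Souslin tree suffices, at every cofinality. Above $\aleph_1$ we obtain a stronger conclusion without trees, diamonds or cardinal arithmetic. A form of $\clubsuit_{AD}$ that guesses on a club follows from $\square(\kappa)$, and it holds in ZFC on every non-reflecting stationary subset of $E^\kappa_\chi$ with $\chi^+<\kappa$. Its failure on $E^{\omega_2}_\omega$ is equiconsistent with a weakly compact cardinal.

## 1. Introduction

Throughout, $\chi<\kappa$ are infinite regular cardinals and $E^\kappa_\chi=\{\alpha<\kappa:\operatorname{cf}\alpha=\chi\}$. For $X\subseteq\kappa$, let $\operatorname{Lim}(X)$ be the set of nonzero $\delta<\kappa$ with $\sup(X\cap\delta)=\delta$. The set $X$ is *non-reflecting* if $X\cap\alpha$ is nonstationary in every $\alpha<\kappa$ of uncountable cofinality.

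Let $S\subseteq\kappa$ be a set of nonzero limit ordinals. A *system on $S$* is a family $\langle A_{\alpha,j}:\alpha\in S,\ j<\operatorname{cf}\alpha\rangle$ such that:

* **(S1)** for each $\alpha$, the sets $A_{\alpha,j}$ are pairwise disjoint subsets of $\alpha$;
* **(S2)** $A_{\alpha,j}\cap A_{\beta,j'}$ is bounded in $\beta$ whenever $\beta<\alpha$;
* **(S3)** every $A_{\alpha,j}$ is cofinal in $\alpha$.

The family *guesses $B$ at $\alpha$* if $\sup(A_{\alpha,j}\cap B)=\alpha$ for all $j<\operatorname{cf}\alpha$.

Let $\mathcal S$ be a family of stationary sets. The principle $\clubsuit_{AD}(\mathcal S,{<}\theta)$ of [RS] asserts that there is a system on $\bigcup\mathcal S$ with the following property. For every $S\in\mathcal S$ and every $\mathcal B\subseteq[\kappa]^\kappa$ of size less than $\theta$, there are stationarily many $\alpha\in S$ at which all members of $\mathcal B$ are guessed.

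We also consider a stronger principle.

**Definition.** $\clubsuit^{\rm club}_{AD}(S)$ asserts that there is a system on $S$ such that, for every $B\in[\kappa]^\kappa$, there is a club $D$ for which $B$ is guessed at every $\alpha\in S\cap D$.

One such system witnesses $\clubsuit_{AD}(\mathcal S,{<}\kappa)$ for every family $\mathcal S$ of stationary subsets of $S$.

### Previous results

The main theorem of Rinot and Shalev is the following.

**Theorem A** [RS].
1. If there is a $\operatorname{cf}(\lambda)$-complete $\lambda^+$-Souslin tree, then $\clubsuit_{AD}(\mathcal S,{<}\operatorname{cf}\lambda)$ holds for every partition $\mathcal S$ of $E^{\lambda^+}_{\operatorname{cf}\lambda}$ into stationary sets.
2. If there is a regressive $\kappa$-Souslin tree, then $\clubsuit_{AD}(\mathcal S,{<}\omega)$ holds for every partition $\mathcal S$ of $E^\kappa_\omega$ into stationary sets.

Their proof works on the set of *vanishing levels* of the tree. Rinot, Yadai and You [RYY] showed that this set can be empty. For an arbitrary Souslin tree, [RS, Theorem 2.29] announces a version for some family $\mathcal S$, with one ladder at each point and one set guessed at a time.

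The other sources of $\clubsuit_{AD}$ known to me are guessing principles or consequences of cardinal arithmetic. Instances follow from $\clubsuit(S)$ [RS, RYY]. Rinot, Shalev and Todorcevic [RST] obtained it for partitions of $E^{\lambda^+}_\lambda$, with $\lambda$ regular, from the stick principle at $\lambda^+$, and from a Luzin set when $\lambda^{<\lambda}=\lambda$. They also obtained an instance at $\omega_1$ from $\diamondsuit(\mathfrak b)$.

### New results

**Theorem 1.** $\clubsuit^{\rm club}_{AD}(S)$ holds in each of the following cases.

* (a) $\chi^+<\kappa$, and $S$ is any non-reflecting stationary subset of $E^\kappa_\chi$.
* (b) $\kappa\ge\aleph_2$, $\square(\kappa)$ holds, and $S=E^\kappa_\chi$.
* (c) $\kappa=\chi^+\geq\aleph_2$, some stationary subset of $E^\kappa_{<\chi}$ is non-reflecting, and $S=E^\kappa_\chi$.

The restriction to $\kappa\ge\aleph_2$ is necessary, since PFA refutes the weakest instance of $\clubsuit_{AD}$ at $\omega_1$ [RS, Corollary 2.33].

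**Theorem 2.** Suppose that there is a $\kappa$-Souslin tree.

* (a) For every regular $\chi<\kappa$ and every partition $\mathcal S$ of $E^\kappa_\chi$ into stationary sets, $\clubsuit_{AD}(\mathcal S,{<}\omega)$ holds. More generally, $\clubsuit_{AD}(\mathcal S,{<}\theta)$ holds if there is $\mathcal Y\subseteq[\kappa]^{\le\chi}$ of size $\kappa$ such that every member of $[\kappa]^{<\theta}$ is contained in a member of $\mathcal Y$.
* (b) For every family $\mathcal S$ of pairwise disjoint stationary sets of singular ordinals, of arbitrary cofinalities, there is a club $D$ such that $\clubsuit_{AD}(\{S\cap D:S\in\mathcal S\},{<}\omega)$ holds.
* (c) If $\kappa=\chi^+$, then $\clubsuit^{\rm club}_{AD}(E^\kappa_\chi)$ holds.

Part (a) contains both parts of Theorem A. Indeed, the hypothesis of Theorem A(1) implies $\lambda^{<\operatorname{cf}\lambda}=\lambda$, so one may take $\mathcal Y=[\lambda^+]^{<\operatorname{cf}\lambda}$.

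**Theorem 3.** The following are equiconsistent.

1. There is a weakly compact cardinal.
2. $\clubsuit^{\rm club}_{AD}(E^{\omega_2}_\omega)$ fails.
3. $\clubsuit^{\rm club}_{AD}(E^{\omega_2}_\omega)$ fails, GCH holds, and there is an $\aleph_2$-Souslin tree.

So non-reflection cannot be dropped from Theorem 1(a), and $\kappa=\chi^+$ cannot be dropped from Theorem 2(c).

**Corollary 4.**

1. If $\kappa\ge\aleph_2$ is not weakly compact in $L$, then $\clubsuit_{AD}(\mathcal S,{<}\kappa)$ holds for every regular $\chi<\kappa$ and every family $\mathcal S$ of stationary subsets of $E^\kappa_\chi$.
2. If $\chi^+<\kappa$ and $E^\kappa_\chi$ has a non-reflecting stationary subset, then there is a Dowker space of size $\kappa$.
3. If $\lambda$ is regular and uncountable and $\lambda^+$ is not weakly compact in $L$, then there is a collectionwise normal Dowker space of size $\lambda^+$, hereditary density $\lambda$ and Lindelöf degree $\lambda^+$.

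*Proof.* By [T], $\square(\kappa)$ holds unless $\kappa$ is weakly compact in $L$, so (1) follows from Theorem 1(b). By [RS, Theorem B], a Dowker space of size $\kappa$ exists if $\clubsuit_{AD}(\mathcal S,{<}3)$ holds for an infinite partition $\mathcal S$ of a non-reflecting stationary set. So (2) follows from Theorem 1(a). By [RS, Theorem D], the space in (3) exists if $\clubsuit_{AD}(\{E^{\lambda^+}_\lambda\},{<}2)$ holds, and this follows from (1). ∎

For the stationary sets it covers, part (2) removes the hypothesis $\clubsuit$ from the theorems of Good [G] and of [RYY, Theorem F]. A Dowker $P$-space of size $\aleph_2$ has very recently been constructed in ZFC [P]. I have seen only excerpts of that preprint, and I claim no novelty for the bare existence of a Dowker space of that size. The present paper does not decide whether the conclusion of Theorem 1(c) holds in ZFC.

**Sources of the methods.** Theorem 2 uses the density argument of [RS], with vanishing branches replaced by unions of pieces of different branches. Theorem 1 uses Todorcevic's walks [T]. The technique of labelling walks, concatenating them and colouring the resulting finite sequences is Shelah's [S1]; see also [R2]. Labelling a square sequence by its minima is taken from Rinot [R1]. Shelah [S2] used the hypothesis of Theorem 1(c) to construct strong colourings. The additional task here is to make such colourings compatible with almost disjointness.

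## 2. Reductions

For every nonzero limit $\alpha<\kappa$, fix a strictly increasing continuous sequence $\langle e_\alpha(i):i<\operatorname{cf}\alpha\rangle$, cofinal in $\alpha$ and starting with $0$. Put $I_{\alpha,i}=[e_\alpha(i),e_\alpha(i+1))$. For $\xi<\alpha$, let $i_\alpha(\xi)$ be the unique $i$ with $\xi\in I_{\alpha,i}$.

**Lemma 2.1.** For every club $E\subseteq\kappa$ there is a club $E'$ such that, for every singular $\alpha\in E'$, there are cofinally many $i<\operatorname{cf}\alpha$ with $|E\cap I_{\alpha,i}|\ge2$.

*Proof.* Take a club $E'$ of ordinals $\alpha$ such that $\operatorname{otp}(E\cap[\eta,\alpha))=\alpha$ for all $\eta<\alpha$. If the conclusion failed at a singular $\alpha\in E'$, some tail of $E\cap\alpha$ would have order type at most $\operatorname{cf}\alpha<\alpha$. ∎

A *presystem* is a family satisfying (S1) and (S2).

**Lemma 2.2.** For every presystem $A$ on $S\subseteq E^\kappa_\chi$ there is a system $A'$ on $S$ with the following property. Every $B\in[\kappa]^\kappa$ has a subset $B'\in[\kappa]^\kappa$ such that $A'$ guesses $B$ wherever $A$ guesses $B'$.

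*Proof.* Write each ordinal as $\xi=\chi\cdot\zeta+r(\xi)$ with $r(\xi)<\chi$. Call $\alpha\in S$ *good* if all the sets
$$\{\xi\in A_{\alpha,j}:r(\xi)\le i_\alpha(\xi)\}\qquad(j<\chi)$$
are cofinal in $\alpha$. In that case let these be the sets $A'_{\alpha,j}$.

Suppose $\alpha\in S$ is not good. Since $\operatorname{cf}\alpha=\chi$, we have $r(\alpha)=0$. So there is an increasing cofinal sequence $\langle\xi_i:i<\chi\rangle$ in $\alpha$ with $r(\xi_i)\ge i$. Split its range into $\chi$ cofinal sets $A'_{\alpha,j}$.

We check (S2) for $\beta<\alpha$. If both are good, it is inherited from $A$. If $\alpha$ is not good, then $|A'_{\alpha,j}\cap\beta|<\chi$. If $\alpha$ is good and $\beta$ is not, then $r$ is bounded by $i_\alpha(\beta)$ on $A'_{\alpha,j}\cap\beta$, whereas it tends to $\chi$ along the sequence chosen for $\beta$.

Given $B$, take $B'\in[B]^\kappa$ on which $r$ is constant. If $A$ guesses $B'$ at $\alpha$, then $\alpha$ is good and $A'$ guesses $B'$, hence $B$, at $\alpha$. ∎

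**Lemma 2.3.** Let $S\subseteq E^\kappa_\chi$. Suppose that $c$ is a partial function from $\{(\xi,\alpha):\xi<\alpha<\kappa\}$ to $\chi$ satisfying the following.

* **(C1)** For all $\beta<\alpha$ in $S$ there are $\eta<\beta$ and $\varepsilon<\chi$ such that, whenever $\xi\in(\eta,\beta)$ and both values are defined, either $c(\xi,\beta)=c(\xi,\alpha)$ or $c(\xi,\beta)\le\varepsilon$.
* **(C2)** For all $B,T\in[\kappa]^\kappa$ and $\nu<\chi$ there are $\xi\in B$ and $\alpha\in T$ with $\xi<\alpha$ and $c(\xi,\alpha)=\nu$.

Then $\clubsuit^{\rm club}_{AD}(S)$ holds.

*Proof.* Fix a bijection $\pi:\chi\times\chi\to\chi$ and put
$$A_{\alpha,j}=\{\xi<\alpha:c(\xi,\alpha)=\pi(i_\alpha(\xi),j)\}.$$
Then (S1) holds. Let $\beta<\alpha$ be in $S$, take $\eta,\varepsilon$ from (C1), and let $\xi\in A_{\alpha,j}\cap A_{\beta,j'}$ be above $\eta$. Either $i_\beta(\xi)=i_\alpha(\xi)\le i_\alpha(\beta)$, or $\pi(i_\beta(\xi),j')\le\varepsilon$. This leaves fewer than $\chi$ possibilities for $i_\beta(\xi)$, so (S2) holds.

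Fix $B\in[\kappa]^\kappa$. We claim that for all $\eta<\kappa$ and $\nu<\chi$ there is $\delta<\kappa$ such that
$$\forall\alpha\in[\delta,\kappa)\ \ \exists\xi\in B\cap[\eta,\delta)\quad c(\xi,\alpha)=\nu.\tag{1}$$
Otherwise, choose $\xi_\zeta<\alpha_\zeta$ recursively for $\zeta<\kappa$. Take $\xi_\zeta\in B\setminus\eta$ above all earlier choices, and let $\alpha_\zeta$ witness the failure of (1) for $\delta=\xi_\zeta+1$. Then $\{\xi_\zeta:\zeta<\kappa\}$ and $\{\alpha_\zeta:\zeta<\kappa\}$ contradict (C2).

Statement (1) persists when $\delta$ is increased. Hence there is a club $E$ such that (1) holds for all $\eta<\delta$ in $E$ and all $\nu<\chi$. If $I_{\alpha,i}$ contains two points of $E$, then $B\cap I_{\alpha,i}$ meets $A_{\alpha,j}$ for every $j$. So $A$ guesses $B$ at every $\alpha\in S\cap E'$ above $\chi$, where $E'$ is given by Lemma 2.1. Now apply Lemma 2.2. ∎

## 3. Words along walks

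Let $\mu<\kappa$ be an infinite cardinal. A *word* is a finite, possibly empty, sequence of ordinals below $\mu$, called its *letters*. Concatenation is written by juxtaposition.

Recall that $\square(\kappa)$ asserts the existence of clubs $D_\alpha\subseteq\alpha$, for nonzero limit $\alpha<\kappa$, with two properties. First, $D_\alpha\cap\delta=D_\delta$ for every limit point $\delta<\alpha$ of $D_\alpha$. Second, there is no *thread*, that is, no club $D\subseteq\kappa$ with $D\cap\delta=D_\delta$ for all $\delta\in\operatorname{Lim}(D)$.

**Lemma 3.1.** Let $\Gamma\subseteq P$ be stationary sets of nonzero limit ordinals below $\kappa$. Suppose that $P$ is non-reflecting or that $\square(\kappa)$ holds. Then there are a function $h:\kappa\to\mu$ and words $w(\xi,\alpha)$, for $\xi<\alpha<\kappa$, such that:

* **(W1)** $w(\xi,\alpha)$ is nonempty and begins with $h(\alpha)$;
* **(W2)** for all $\delta\in P$ and $\alpha>\delta$ there are an ordinal $\eta(\delta,\alpha)<\delta$ and a word $\sigma(\delta,\alpha)$ such that
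$$w(\xi,\alpha)=\sigma(\delta,\alpha)\,w(\xi,\delta)\quad\text{whenever }\eta(\delta,\alpha)<\xi<\delta;$$
* **(W3)** $\Gamma_i:=\Gamma\cap h^{-1}\{i\}$ is stationary for every $i<\mu$.

*Proof.* Put $C_{\alpha+1}=\{\alpha\}$. We first find clubs $C_\alpha\subseteq\alpha$ for limit $\alpha$, and a function $h$ satisfying (W3), such that:

$(*)$ If $\delta\in P$, $\delta<\gamma$ and $\sup(C_\gamma\cap\delta)=\delta$, then $C_\gamma\cap\delta=C_\delta$ and $h(\gamma)=h(\delta)$.

If $P$ is non-reflecting, choose each $C_\alpha$ with no limit point in $P\cap\alpha$. Obtain $h$ by splitting $\Gamma$ into $\mu$ stationary sets. Then $(*)$ is vacuous.

Suppose instead that $\langle D_\alpha\rangle$ is a $\square(\kappa)$-sequence. For $\eta<\kappa$, let $Z_\eta$ be the set of $\tau$ such that $\min(D_\alpha\setminus\eta)=\tau$ for stationarily many $\alpha\in\Gamma$ above $\eta$. We claim that some $Z_\eta$ is unbounded.

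Otherwise, choose $f(\eta)<\kappa$ with $Z_\eta\subseteq f(\eta)$. By Fodor's lemma and a diagonal intersection, there is a club $E$ such that $\min(D_\alpha\setminus\eta)<f(\eta)$ for all $\alpha\in\Gamma\cap E$ and $\eta<\alpha$. Let $F$ be the club of nonzero limit ordinals closed under $f$. For $\alpha\in\Gamma\cap E$, each $\delta\in F\cap\alpha$ is a limit point of $D_\alpha$, so $D_\delta=D_\alpha\cap\delta$. Therefore $\bigcup_{\delta\in F}D_\delta$ is a thread, a contradiction.

Fix $\eta^*$ with $Z_{\eta^*}$ unbounded, and a function $\varphi:\kappa\to\mu$ mapping $Z_{\eta^*}$ onto $\mu$. For limit $\alpha$, put $C_\alpha=D_\alpha\setminus\eta^*$ if $\alpha>\eta^*$, and $C_\alpha=D_\alpha$ otherwise. Put $h(\alpha)=\varphi(\min C_\alpha)$ for $\alpha>0$, and $h(0)=0$. Then (W3) and $(*)$ hold.

The *walk* from $\alpha$ to $\xi$ is the sequence $\alpha=\gamma_0>\dots>\gamma_n=\xi$ given by $\gamma_{k+1}=\min(C_{\gamma_k}\setminus\xi)$. Define
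$$w(\xi,\alpha)=\langle h(\gamma_0),\dots,h(\gamma_{n-1})\rangle.$$
Then (W1) is clear.

For (W2), let $\gamma_0,\dots,\gamma_n$ be the walk from $\alpha$ to $\delta$. Let $m\le n$ be least with $\sup(C_{\gamma_m}\cap\delta)=\delta$. Choose $\eta(\delta,\alpha)<\delta$ bounding $C_{\gamma_k}\cap\delta$ for all $k<m$. If $\eta(\delta,\alpha)<\xi<\delta$, the walk from $\alpha$ to $\xi$ begins with $\gamma_0,\dots,\gamma_m$. Either $\gamma_m=\delta$ or $(*)$ applies. In both cases $h(\gamma_m)=h(\delta)$ and the next point of the walk is $\min(C_\delta\setminus\xi)$. So $\sigma(\delta,\alpha)=\langle h(\gamma_k):k<m\rangle$ works. ∎

By (W1) and (W2), we also have:

* **(W4)** if $h(\alpha)\ne h(\delta)$, then $\sigma(\delta,\alpha)$ is nonempty and begins with $h(\alpha)$.

## 4. Proof of Theorem 1 when $\chi^+<\kappa$

Here $S\subseteq E^\kappa_\chi$ is stationary, and either $S$ is non-reflecting or $\square(\kappa)$ holds. Apply Lemma 3.1 with $\mu=\chi^+$ and $\Gamma=P=S$.

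We use the ZFC relation $\chi^+\nrightarrow[\chi^+;\chi^+]^2_\chi$. It is due to Shelah for uncountable $\chi$ and to Moore [M] for $\chi=\omega$; see [RT] for a uniform proof.

**Fact.** There is $o:[\mu]^2\to\chi$ such that, for all unbounded $X,Y\subseteq\mu$ and all $\nu<\chi$, there are $y\in Y$ and $x\in X$ with $y<x$ and $o(y,x)=\nu$.

Regard $o$ as symmetric, with $o(x,x)=0$. Fix $g:\chi\to\chi$ taking every value cofinally often. For a nonempty word $v=\langle v_0,\dots,v_{n-1}\rangle$, define
$$N(v)=\max\Big(\{0\}\cup\big\{o\big(v_a,\max_{b>a}v_b\big):a<n-1\big\}\Big),\qquad d(v)=g(N(v)).$$

**Lemma 4.1.** Let $X,J\subseteq\mu$ be unbounded. For $x\in X$ let $U_x$ be a finite set of words, and for $j\in J$ let $t_j$ be a word containing the letter $j$. Then for every $\nu<\chi$ there are $x\in X$ and $j\in J$ such that $j<x$ and
$$d(u\langle x\rangle t_j)=\nu\quad\text{for all }u\in U_x.$$

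*Proof.* If $\max t_j<x$, then by the definition of $N$,
$$N(u\langle x\rangle t_j)=\max\{N(u\langle x\rangle),\ o(\max t_j,x),\ N(t_j)\}.$$
Since $\mu=\chi^+$, we may shrink $X$ and $J$, keeping them unbounded, so that one $\varepsilon<\chi$ bounds all $N(u\langle x\rangle)$ with $u\in U_x$, and all $N(t_j)$. Choose $\nu'>\varepsilon$ with $g(\nu')=\nu$. The set $\{\max t_j:j\in J\}$ is unbounded in $\mu$. So the Fact gives $x\in X$ and $j\in J$ with $\max t_j<x$ and $o(\max t_j,x)=\nu'$. These are as required. ∎

**Lemma 4.2.** Let $T\in[\kappa]^\kappa$. For every sufficiently large $\delta\in\Gamma$ there are an ordinal $\eta<\delta$, an unbounded $X\subseteq\mu$, a word $r$, and, for each $x\in X$, a word $u_x$ and an ordinal $\alpha_x\in T$ above $\delta$, such that
$$w(\xi,\alpha_x)=u_x\langle x\rangle\, r\, w(\xi,\delta)\quad\text{for all }\xi\in(\eta,\delta).$$

*Proof.* For $\gamma\in\Gamma$ put $\gamma'=\min(T\setminus(\gamma+1))$. By Fodor's lemma, for each $i<\mu$ the map $\gamma\mapsto\eta(\gamma,\gamma')$ has a constant value $\eta_i$ on a stationary set $\Gamma_i^*\subseteq\Gamma_i$. Since $\mu<\kappa$, we have $\sup_i\eta_i<\kappa$.

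Let $\delta\in\Gamma$ be above $\sup_i\eta_i$. For each $i<\mu$ choose $\gamma_i\in\Gamma_i^*$ above $\delta$. Since $\operatorname{cf}\delta=\chi<\mu$, there are $\eta\in[\sup_i\eta_i,\delta)$ and an unbounded $I\subseteq\mu\setminus\{h(\delta)\}$ such that $\eta(\delta,\gamma_i)\le\eta$ for all $i\in I$. Put
$$s_i=\sigma(\gamma_i,\gamma_i')\,\sigma(\delta,\gamma_i).$$
For $i\in I$ and $\xi\in(\eta,\delta)$, two applications of (W2) give $w(\xi,\gamma_i')=s_i\,w(\xi,\delta)$. By (W4), $s_i$ contains the letter $i$.

Shrink $I$ to an unbounded set on which the words $s_i$ have the same length. Let $k$ be the last position at which their letters are unbounded in $\mu$. The letters after position $k$ are bounded in $\mu$, so there are at most $\chi$ possibilities for the part of $s_i$ after position $k$. Hence, for one such possibility $r$, the $k$-th letters of the corresponding words form an unbounded set $X$. For $x\in X$, choose $i\in I$ for which $s_i$ has the form $u_x\langle x\rangle r$, and put $\alpha_x=\gamma_i'$. ∎

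**Lemma 4.3.** For every $B\in[\kappa]^\kappa$ there is a club $E$ with the following property. For every $\delta\in\Gamma\cap E$ and every finite set $V$ of words, there are cofinally many $\xi<\delta$ in $B$ such that
$$d(v\,w(\xi,\delta))=0\quad\text{for all }v\in V.$$

*Proof.* Suppose not. There are only $\mu<\kappa$ finite sets of words. So by Fodor's lemma there are a stationary $T\subseteq\Gamma$, a single $V$ and a single $\eta_0<\kappa$ such that
$$\forall\alpha\in T\ \ \forall\xi\in B\cap(\eta_0,\alpha)\ \ \exists v\in V\quad d(v\,w(\xi,\alpha))\ne0.\tag{2}$$

Apply Lemma 4.2 to $T$ at a large $\delta\in\Gamma$ that is above $\eta_0$ and is a limit point of $\Gamma_j\cap\operatorname{Lim}(B)$ for every $j<\mu$. We may assume that the resulting $\eta$ is at least $\eta_0$.

For each $j<\mu$, choose $\delta_j\in\Gamma_j\cap\operatorname{Lim}(B)\cap(\eta,\delta)$. Then choose $\xi_j\in B\cap\delta_j$ above $\eta$ and $\eta(\delta_j,\delta)$. By (W1) and (W2), the word $t_j=r\,w(\xi_j,\delta)$ contains the letter $j$.

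Apply Lemma 4.1 with $U_x=\{vu_x:v\in V\}$ and $\nu=0$. It gives $x$ and $j$ with $d(v\,w(\xi_j,\alpha_x))=0$ for all $v\in V$. This contradicts (2). ∎

**The colouring.** Fix $\varrho:[\mu]^2\to\chi$ such that $\varrho(\cdot,x)$ is injective on $x$ for every $x<\mu$. For a word $u$ put
$$M(u)=\max\big(\{0\}\cup\{\varrho(y,x):y<x\text{ are letters of }u\}\big).$$
Call a nonempty word $s$ *clean* if, for every decomposition $s=uv$ with $v$ nonempty,
$$d(v)=d(s)\quad\text{or}\quad d(v)\le M(u).$$
Put $c(\xi,\alpha)=d(w(\xi,\alpha))$ if $w(\xi,\alpha)$ is clean, and leave $c(\xi,\alpha)$ undefined otherwise.

**Verification of (C1).** For $\beta<\alpha$ in $S$, take $\eta=\eta(\beta,\alpha)$ and $\varepsilon=M(\sigma(\beta,\alpha))$. The requirement then follows from (W2) and the definition of a clean word.

**Verification of (C2).** Fix $B,T\in[\kappa]^\kappa$ and $\nu<\chi$. Let $E$ be the club given by Lemma 4.3 for $B$. Apply Lemma 4.2 to $T$ at a large $\delta\in\Gamma$ that is a limit point of $\Gamma_j\cap E$ for every $j<\mu$. This gives $\eta$, $X$, $r$, and the $u_x$ and $\alpha_x$.

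For each $j<\mu$, choose $\delta_j\in\Gamma_j\cap E\cap(\eta,\delta)$ and put $p_j=r\,\sigma(\delta_j,\delta)$. By Lemma 4.3, choose $\xi_j\in B\cap\delta_j$ above $\eta$ and $\eta(\delta_j,\delta)$ such that
$$d(v\,w(\xi_j,\delta_j))=0\quad\text{for every final segment }v\text{ of }p_j.\tag{3}$$
Final segments include the empty word and the whole word. Put $t_j=p_j\,w(\xi_j,\delta_j)$. The word $w(\xi_j,\delta_j)$ begins with $j$, and
$$w(\xi_j,\alpha_x)=u_x\langle x\rangle t_j\quad\text{for all }x\in X\text{ and }j<\mu.$$

Choose an unbounded $J\subseteq\mu$ and $\varepsilon<\chi$ such that $d(v)\le\varepsilon$ for every $j\in J$ and every nonempty final segment $v$ of $t_j$.

Split $J$ into $\chi$ disjoint unbounded pieces. For each $x\in X$, the set $\{j<x:\varrho(j,x)\le\varepsilon\}$ has size less than $\chi$, so it misses one of the pieces. The same piece is missed for unboundedly many $x$. After shrinking $X$ and $J$, we may therefore assume that
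$$\varrho(j,x)>\varepsilon\quad\text{whenever }j\in J,\ x\in X\text{ and }j<x.\tag{4}$$

Apply Lemma 4.1 with $U_x$ the set of final segments of $u_x$. We obtain $x\in X$ and $j\in J$ with $j<x$ such that $d(u\langle x\rangle t_j)=\nu$ for every $u\in U_x$. Consider
$$s=w(\xi_j,\alpha_x)=u_x\,\langle x\rangle\,p_j\,w(\xi_j,\delta_j).$$
Then $d(s)=\nu$. To see that $s$ is clean, let $s=uv$ with $v$ nonempty. There are three cases.

* If $v$ begins at or before the displayed letter $x$, then $d(v)=\nu=d(s)$.
* If $v$ begins after that letter, but at or before the first letter of $w(\xi_j,\delta_j)$, then $d(v)=0\le M(u)$ by (3).
* Otherwise $u$ contains both $x$ and $j$, and $v$ is a final segment of $t_j$. By (4), $d(v)\le\varepsilon<\varrho(j,x)\le M(u)$.

So $c(\xi_j,\alpha_x)=\nu$, which proves (C2). By Lemma 2.3, $\clubsuit^{\rm club}_{AD}(S)$ holds. This proves Theorem 1(a), and Theorem 1(b) for $\chi^+<\kappa$. ∎

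## 5. Proof of Theorem 1 when $\kappa=\chi^+$

Now $\chi$ is uncountable. In case (c), let $\Gamma$ be a non-reflecting stationary set of nonzero limit ordinals of cofinality less than $\chi$. In case (b), let $\Gamma=E^\kappa_\omega$.

Apply Lemma 3.1 with $\mu=\chi$ and $P=\Gamma\cup E^\kappa_\chi$. In case (c) this is permitted because $E^{\chi^+}_\chi$ is non-reflecting, and hence so is $P$.

For a nonempty word $s$, let $p(s)$ be the first position at which its largest letter occurs, counting positions from $0$. For $k<\omega$, let $d_k(s)$ be the letter at position $p(s)+k$, if that position exists.

**Lemma 5.1.** For every $j<\chi$ there is $k<\omega$ such that, for all $B,T\in[\kappa]^\kappa$, there are $\xi\in B$ and $\alpha\in T$ with $\xi<\alpha$ and $d_k(w(\xi,\alpha))=j$.

*Proof.* Suppose that every $k<\omega$ has a counterexample $(B_k,T_k)$.

For each $\delta\in\Gamma_j\cap\bigcap_k\operatorname{Lim}(B_k)$, choose $Y_\delta\subseteq\delta$ of size less than $\chi$ such that every $Y_\delta\cap B_k$ is cofinal in $\delta$. The letters of the words $w(\xi,\delta)$, for $\xi\in Y_\delta$, are bounded in $\chi$. So there are $\varepsilon<\chi$ and an unbounded set $\Delta$ of such $\delta$ for which all these letters are at most $\varepsilon$. In particular $j\le\varepsilon$.

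Choose $\gamma\in E^\kappa_\chi$ that is a limit point of $\Gamma_i\cap\operatorname{Lim}(\Delta)$ for every $i<\chi$. For each $k$ choose $\alpha_k\in T_k$ above $\gamma$. Since $\chi$ is regular and uncountable, $\eta:=\sup_k\eta(\gamma,\alpha_k)$ is below $\gamma$. For the same reason, there is $i<\chi$ greater than $\varepsilon$ and greater than every letter of every $\sigma(\gamma,\alpha_k)$.

Choose $\beta\in\Gamma_i\cap\operatorname{Lim}(\Delta)\cap(\eta,\gamma)$, and then $\delta\in\Delta\cap\beta$ above $\eta$ and $\eta(\beta,\gamma)$. By (W4), the word
$$u=\sigma(\beta,\gamma)\,\sigma(\delta,\beta)$$
contains the letter $i$. Put $k=|u|-p(u)$. Choose $\xi\in B_k\cap Y_\delta$ above $\eta$, $\eta(\beta,\gamma)$ and $\eta(\delta,\beta)$. Three applications of (W2) give
$$w(\xi,\alpha_k)=\sigma(\gamma,\alpha_k)\;u\;w(\xi,\delta).$$

All letters of the two outer factors are less than $i$. So the first largest letter of this word is the first largest letter of $u$. The letter $k$ places later is the first letter of $w(\xi,\delta)$, which is $j$. This contradicts the choice of $(B_k,T_k)$. ∎

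Since $\chi$ is regular and uncountable, one $k$ works for all $j$ in an unbounded set $J\subseteq\chi$. Put
$$c(\xi,\alpha)=\operatorname{otp}\big(J\cap d_k(w(\xi,\alpha))\big)$$
whenever $d_k(w(\xi,\alpha))$ is defined. Lemma 5.1 gives (C2).

For (C1), let $\beta<\alpha$ be in $E^\kappa_\chi$, and let $\varepsilon<\chi$ bound the letters of $\sigma(\beta,\alpha)$. Suppose that $\eta(\beta,\alpha)<\xi<\beta$ and $c(\xi,\beta)>\varepsilon$. Then $w(\xi,\beta)$ has a letter greater than $\varepsilon$. So prefixing it by $\sigma(\beta,\alpha)$ does not change $d_k$, and $c(\xi,\alpha)=c(\xi,\beta)$.

Lemma 2.3 now completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

By [RS, Proposition 2.16], we may assume that the Souslin tree is $(\kappa,\lhd)$, that every node has extensions to all higher levels, and that every node $u$ has at least $|\operatorname{ht}(u)|$ immediate successors.

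A set $B$ is *dense above $u$* if every node above $u$ has an extension in $B$. It is then dense above every extension of $u$. Every $B\in[\kappa]^\kappa$ is dense above some node [RS, Lemma 2.13].

**Lemma 6.1.** If $B$ is dense above $u$, there is a club $D(B,u)$ with the following property. For every singular $\alpha\in D(B,u)$ there are cofinally many $i<\operatorname{cf}\alpha$ such that, for every $z\rhd u$ of height at least $\alpha$, some $x\in B\cap I_{\alpha,i}$ satisfies $u\lhd x\lhd z$.

*Proof.* For $\eta<\kappa$, the set $\{x\in B\setminus\eta:u\lhd x\}$ is dense above $u$. Let $Z_\eta$ be a maximal antichain in it. Then $|Z_\eta|<\kappa$, and every node above $u$ is comparable with a member of $Z_\eta$.

Let $E$ be a club of ordinals $\delta$ such that, for all $\eta<\delta$, the members of $Z_\eta$ and their heights are below $\delta$. If $\eta<\delta$ lie in $E\cap I_{\alpha,i}$, then every $z\rhd u$ of height at least $\alpha$ lies strictly above a member of $Z_\eta\subseteq B\cap I_{\alpha,i}$. Apply Lemma 2.1. ∎

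**The construction for (a) and (b).** For each node $u$, choose distinct immediate successors $u^{\lambda,i,j}$, indexed by the infinite regular $\lambda\le\operatorname{ht}(u)$ and by $i,j<\lambda$.

Let $\alpha$ be a limit ordinal of cofinality $\lambda$. Suppose that $\alpha$ has been assigned *roots* $\langle u_k:k<\ell\rangle$, where $0<\ell\le\lambda$. These are distinct nodes of one common height, which is at least $\lambda$. For $k<\ell$, $k\le i<\lambda$ and $j<\lambda$, choose a node $z\rhd u_k^{\lambda,i,j}$ of height at least $\alpha$, and form the *tooth*
$$K_{\alpha,k,i,j}=\{x\in I_{\alpha,i}:u_k^{\lambda,i,j}\unlhd x\lhd z\}.$$
Put $A_{\alpha,j}=\bigcup_{k,i}K_{\alpha,k,i,j}$.

The teeth of $\alpha$ are chains, and they lie in the cones of distinct nodes of one level. This gives (S1) and the first statement below. The second follows from Lemma 6.1.

* **(T1)** Any chain meets at most one tooth of $\alpha$. So it meets $\bigcup_jA_{\alpha,j}$ in a bounded subset of $\alpha$.
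* **(T2)** If $B$ is dense above a root $u$ of $\alpha$, and $\alpha\in D(B,u)$ is singular, then $B$ is guessed at $\alpha$.

**Proof of (a).** For $\theta=\omega$ take $\mathcal Y=[\kappa]^{<\omega}$, so it suffices to prove the general statement. For each $Y\in\mathcal Y$, fix a nonempty list of at most $\chi$ nodes, of one common height at least $\chi$, that contains an extension of every member of $Y$. Partition each $S\in\mathcal S$ into stationary sets $S_Y$, for $Y\in\mathcal Y$. Use the list for $Y$ as the roots of every $\alpha\in S_Y$.

If $\beta<\alpha$ are in $E^\kappa_\chi$, then $A_{\alpha,j}\cap\beta$ is covered by the teeth $K_{\alpha,k,i,j}$ with $k\le i\le i_\alpha(\beta)$. These are fewer than $\chi$ chains, so (T1) at $\beta$ gives (S2). Apply Lemma 2.2 to this presystem.

Given $\mathcal B\subseteq[\kappa]^\kappa$ of size less than $\theta$, take the subsets $B'$ from Lemma 2.2. For each $B\in\mathcal B$ choose a node above which $B'$ is dense, and cover these nodes by some $Y\in\mathcal Y$. By (T2), there is a club $D$ such that, for every $S\in\mathcal S$, the presystem guesses all the sets $B'$ at every point of $S_Y\cap D$. The final system guesses all of $\mathcal B$ at these points. ∎

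**Proof of (b).** Let $D$ be a club of ordinals $\alpha$ with two properties. For every $\eta<\alpha$, some node $u<\alpha$ has height at least $\eta$. For every node $u<\alpha$, we have $\alpha\in D(\kappa,u)$.

For $S\in\mathcal S$, use Fodor's lemma to find $\lambda_S$ with $S\cap E^\kappa_{\lambda_S}$ stationary. Partition this set into stationary sets $S_Y$, where $Y$ ranges over the nonempty finite sets of nodes of one common height at least $\lambda_S$. If $\alpha\in S_Y\cap D$ and $Y\subseteq\alpha$, use $Y$ as its set of roots. To every other $\alpha\in D\cap\bigcup\mathcal S$, assign a single root $u<\alpha$ of height at least $\operatorname{cf}\alpha$.

By (T2) for $B=\kappa$, condition (S3) holds. Finite families are guessed as in (a).

For (S2), fix $\beta<\alpha$ and indices $j,j'$. Since both ordinals have finitely many roots, we may also fix a root $u$ of $\alpha$ and a root $v$ of $\beta$. Suppose that $x$ lies in the tooth of $\alpha$ determined by $(u,i,j)$ and in the tooth of $\beta$ determined by $(v,i',j')$. It suffices to bound $i'$ below $\operatorname{cf}\beta$, independently of $x$. The nodes $u$ and $v$ are comparable.

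* If $u=v$, then $(\operatorname{cf}\alpha,i,j)=(\operatorname{cf}\beta,i',j')$. So $i'=i\le i_\alpha(\beta)<\operatorname{cf}\beta$.
* If $v\lhd u$, then $v^{\operatorname{cf}\beta,i',j'}\unlhd u$. This determines $i'$.
* If $u\lhd v$, then $i$ is determined in the same way. So $x$ lies in one fixed tooth of $\alpha$, and (T1) at $\beta$ determines $i'$. ∎

**Proof of (c).** Call $\alpha\in E^\kappa_\chi$ *suitable* if $\alpha>\chi$ and the nodes of height less than $\alpha$ are exactly the ordinals below $\alpha$. All members of $E^\kappa_\chi$ in some club are suitable. For the other $\alpha$, let every $A_{\alpha,j}$ be empty.

Let $\alpha$ be suitable. Since $\kappa=\chi^+$, we can list the nodes of height $\alpha$ as $\langle y^\alpha_l:l<\chi\rangle$, and the nodes with height in $[\chi,\alpha)$ as $\langle u_k:k<\chi\rangle$, allowing repetitions.

At stage $i<\chi$, go through the pairs $(k,j)$ with $k,j\le i$ in some well-order. For the current pair, choose an immediate successor $u'$ of $u_k$ that lies below no $y^\alpha_l$ with $l\le i$, and below no node $z$ chosen earlier in this stage. This is possible because fewer than $\chi$ immediate successors are excluded. Choose $z\rhd u'$ of height $\alpha$, and put the chain $\{x\in I_{\alpha,i}:u'\unlhd x\lhd z\}$ into $A_{\alpha,j}$. These chains are pairwise disjoint, so (S1) holds.

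Let $\beta<\alpha$ be suitable. The set $A_{\alpha,j}\cap\beta$ is covered by fewer than $\chi$ chains, each lying below some $y^\beta_l$. A chain below $y^\beta_l$ misses everything added for $\beta$ at stages $i\ge l$. This gives (S2).

Every $B\in[\kappa]^\kappa$ is dense above some node $u$ of height at least $\chi$. By Lemma 6.1, $B$ is guessed at every suitable $\alpha\in D(B,u)$ with $\alpha>u$. Apply Lemma 2.2. ∎

## 7. Proof of Theorem 3

Statement (3) implies (2). By Theorem 1(b) and [T], statement (2) implies that $\omega_2$ is weakly compact in $L$. It remains to force (3). The standard facts used below about weakly compact embeddings, absorption into collapses and lifting are in [C].

Assume GCH and let $\kappa$ be weakly compact. Let $G$ be generic for $\operatorname{Col}(\omega_1,{<}\kappa)$, and let $H$ be generic for $\operatorname{Add}(\kappa,\kappa^+)$ over $V[G]$. In $V[G][H]$ we have $\kappa=\omega_2$, GCH and $\diamondsuit(E^{\omega_2}_{\omega_1})$. So there is an $\aleph_2$-Souslin tree by Jensen's theorem (see [RS, Fact 2.17(1)]).

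Suppose that some system witnesses $\clubsuit^{\rm club}_{AD}(E^\kappa_\omega)$ in $V[G][H]$, and write $A_\alpha=A_{\alpha,0}$. By the $\kappa^+$-chain condition, $\vec A=\langle A_\alpha:\alpha\in E^\kappa_\omega\rangle$ belongs to $V_1=V[G][H_0]$, where $H_0$ is the restriction of $H$ to $\kappa$ coordinates. We regard $H_0$ as generic for $\operatorname{Add}(\kappa,1)={}^{<\kappa}2$.

The remaining forcing is ${<}\kappa$-closed, so it preserves stationary subsets of $\kappa$. Hence $V_1$ satisfies:

$(\dagger)$ For every $B\in[\kappa]^\kappa$ there is a club $D$ such that $\sup(A_\alpha\cap B)=\alpha$ for all $\alpha\in D\cap E^\kappa_\omega$.

**Claim 1.** In every $\sigma$-closed forcing extension of $V_1$, every cofinal $X\subseteq\kappa$ satisfies $\sup(X\cap A_\beta)=\beta$ for some $\beta\in E^\kappa_\omega$.

*Proof.* Let $q_0$ force that $\dot X$ is cofinal in $\kappa$. For $q\le q_0$, the set $B_q$ of ordinals that some extension of $q$ forces into $\dot X$ is cofinal. For a large regular $\Theta$, take $M\prec H_\Theta$ containing the forcing, $q_0$, $\dot X$ and $\vec A$, with $\beta=M\cap\kappa\in E^\kappa_\omega$. By $(\dagger)$ and elementarity, $A_\beta\cap B_q$ is cofinal in $\beta$ for every $q\le q_0$ in $M$.

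So we can choose a decreasing sequence of conditions $q_n\in M$, and ordinals $\xi_n\in A_\beta$ cofinal in $\beta$, such that $q_{n+1}$ forces $\xi_n\in\dot X$. Any lower bound of the $q_n$ forces the conclusion. ∎

**Claim 2.** In $V_1$, the following set is stationary:
$$R=\{\gamma<\kappa:\sup(A_\alpha\cap\gamma)<\gamma\text{ for all }\alpha\in E^\kappa_\omega\text{ above }\gamma\}.$$

*Proof.* Let $D\in V_1$ be a club. In $V$, take an elementary embedding $j:M\to N$ with critical point $\kappa$. Here $M$ and $N$ are transitive models of $\mathrm{ZFC}^-$ of size $\kappa$, closed under ${<}\kappa$-sequences, and $M$ contains $V_\kappa$ and names for $\vec A$ and $D$.

In $N[G]$, the poset $\operatorname{Add}(\kappa,1)$ is $\sigma$-closed and of size $\kappa$. So $\mathbb Q=\operatorname{Col}(\omega_1,[\kappa,j(\kappa)))$ is forcing equivalent there to $\operatorname{Add}(\kappa,1)\times\mathbb Q$. Let $K$ be $\mathbb Q$-generic over $V_1$. Then $N[G][H_0][K]=N[G^*]$ for a $j(\operatorname{Col}(\omega_1,{<}\kappa))$-generic filter $G^*$ extending $G$, and $j$ lifts to $M[G]\to N[G^*]$.

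The function $\bigcup H_0$ is a condition in $j(\operatorname{Add}(\kappa,1))$ extending every member of $j[H_0]=H_0$. Force below it over $V_1[K]$. This poset is $\sigma$-closed in $V_1[K]$, because $N[G^*]$ is closed under $\omega$-sequences there. Thus $j$ lifts to $M[G][H_0]$ in a $\sigma$-closed extension of $V_1$.

We have $j(\vec A)_\beta=A_\beta$ for $\beta\in E^\kappa_\omega$. For every $\alpha>\kappa$ in the domain of $j(\vec A)$, condition (S2) shows that $j(\vec A)_\alpha\cap\kappa$ meets each $A_\beta$ in a bounded subset of $\beta$. By Claim 1, this set is bounded in $\kappa$. So $\kappa\in j(R)\cap j(D)$, and therefore $R\cap D\ne\emptyset$. ∎

**Claim 3.** If $B\subseteq\kappa$ is $\operatorname{Add}(\kappa,1)$-generic over $V_1$, then $\{\alpha\in E^\kappa_\omega:\sup(A_\alpha\cap B)<\alpha\}$ is stationary in $V_1[B]$.

*Proof.* Let $p_0$ force that $\dot C$ is a club. By Claim 2, there is an increasing chain $\langle M_n:n<\omega\rangle$ of elementary submodels of a large $H_\Theta$, each of size less than $\kappa$ and containing $\kappa$, $p_0$ and $\dot C$, such that the ordinals $\gamma_n=M_n\cap\kappa$ are strictly increasing and belong to $R$. Put $\alpha=\sup_n\gamma_n$ and $\gamma_{-1}=0$.

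Given $p_n\in M_n$, extend it by zeros to a length below $\gamma_n$ that exceeds both $\gamma_{n-1}$ and $\sup(A_\alpha\cap\gamma_n)$. This extension belongs to $M_n$. Extend it further in $M_n$ to a condition $p_{n+1}$ forcing some ordinal of $(\gamma_{n-1},\gamma_n)$ into $\dot C$.

The condition $\bigcup_np_n$ has length $\alpha$ and forces $\alpha\in\dot C$. No step added a point of $A_\alpha$ to the generic set, so it also forces $A_\alpha\cap\dot B\subseteq\operatorname{dom}p_0$. ∎

Let $B$ be one of the Cohen subsets of $\kappa$ added by $H$ outside $H_0$. It is cofinal in $\kappa$, and the stationary set of Claim 3 remains stationary in $V[G][H]$. This contradicts the choice of $\vec A$ and proves Theorem 3. ∎

## References

[C] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.

[G] C. Good, *Large cardinals and small Dowker spaces*, Proc. Amer. Math. Soc. 123 (1995).

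[M] J. T. Moore, *A solution to the L space problem*, J. Amer. Math. Soc. 19 (2006).

[P] *A Dowker P-space of cardinality $\aleph_2$ in ZFC*, preprint, arXiv:2612.09821.

[R1] A. Rinot, *Chain conditions of products, and weakly compact cardinals*, Bull. Symb. Log. 20 (2014).

[R2] A. Rinot, *Complicated colorings*, Math. Res. Lett. 21 (2014).

[RS] A. Rinot and R. Shalev, *A guessing principle from a Souslin tree, with applications to topology*, Topology Appl. 323 (2023), 108296; arXiv:2104.09150.

[RST] A. Rinot, R. Shalev and S. Todorcevic, *A new small Dowker space*, arXiv:2209.10504.

[RT] A. Rinot and S. Todorcevic, *Rectangular square-bracket operation for successor of regular cardinals*, Fund. Math. 220 (2013), 119–128.

[RYY] A. Rinot, S. Yadai and Z. You, *The vanishing levels of a tree*, arXiv:2309.03821.

[S1] S. Shelah, *Colouring and non-productivity of $\aleph_2$-c.c.*, Ann. Pure Appl. Logic 84 (1997).

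[S2] S. Shelah, *Colouring of successor of regular, again*, Acta Math. Hungar. 165 (2021), 192–202.

[T] S. Todorcevic, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987).
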